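\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bB}{\mathbf B}
\begin{document}

\title{Integrable Hierarchy of the Quantum Spin\\ Benjamin--Ono Equation of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct commuting Hamiltonians for $m$ coupled quantum periodic Benjamin--Ono equations whose fields are $d\times d$ matrices of affine currents. They are quasideterminants of the Toeplitz truncations of a product of $m$ Lax matrices. We compute their joint spectrum, which is simple for generic parameters, and include them in an explicit action of the Yangian of $\mathfrak{gl}_d$. The case $d=m=1$ is the formula of Nazarov and Sklyanin. The same method yields a Lax matrix of fractional order for the Jack symmetric functions.
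\end{abstract}

\section{Introduction}

Fix a positive integer $d$ and a parameter $\kappa$, and put $\alpha=\kappa+d$. For $n\in\Z$ let $J(n)$ be $d\times d$ matrices whose entries obey the relations of the affine Lie algebra of $\mathfrak{gl}_d$,
\begin{multline}\label{km}
[J_{ab}(n),J_{ce}(k)]=\delta_{bc}J_{ae}(n+k)-\delta_{ae}J_{cb}(n+k)\\
+n\delta_{n+k,0}(\kappa\,\delta_{ae}\delta_{bc}+\delta_{ab}\delta_{ce}).
\end{multline}
Introduce the matrices
\[
I^{(1)}=\sum_{i\ge1}J(-i)J(i),\qquad
I^{(2)}=\sum_{i,j\ge1}J(-i)\big(J(i-j)+\kappa i\delta_{ij}\big)J(j).
\]
We shall see that the operator
\begin{equation}\label{H}
H=\tr\big(I^{(2)}+J(0)I^{(1)}+\tfrac13J(0)^3-\tfrac d6J(0)^2\big)
\end{equation}
quantizes the spin Benjamin--Ono equation of \cite{BLL}. Now take $m$ commuting copies $J^{[1]},\dots,J^{[m]}$ of the currents and couple them by
\begin{gather}
\bH=\sum_rH^{[r]}+2\sum_{r>s}W^{[rs]},\label{bH}\\
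W^{[rs]}=\sum_{n\ge1}n\Big(\alpha\tr\big(J^{[r]}(-n)J^{[s]}(n)\big)-\tr J^{[r]}(-n)\,\tr J^{[s]}(n)\Big).\notag
\end{gather}
We call $m$ the \emph{rank}. For $d=1$ this is the Hamiltonian studied in \cite{AFLT,MO}.

When $d=m=1$ and $J(0)=0$, the currents act on symmetric functions by $J(-n)=p_n$ and $J(n)=p_n^*=\alpha n\,\partial/\partial p_n$. Nazarov and Sklyanin \cite[Theorem 2]{NS} proved that in this case
\begin{equation}\label{NS}
u-p\,(u-L)^{-1}p^*=u\,A(u)/A(u+1).
\end{equation}
Here $L$ is the quantum Lax matrix, $p=[p_1\ p_2\ \ldots]$, and $A(u)$ is the Sekiguchi--Debiard series, which is diagonal in the basis of Jack functions. See also \cite{SV,MM}.

This formula has since been extended along two separate lines. For $d=1$ and any $m$, Mickler \cite{Mi1,Mi2} constructed a Lax operator in the Macdonald setting. Using a factorization due to Negu\c t \cite{N}, he identified it with the companion matrix of a projected $q$-Miura operator. For $m=1$ and higher $d$, commuting operators come from the evaluation map of the affine Yangian \cite{Gu,Ko}, with eigenvectors labelled by affine Gelfand--Tsetlin patterns \cite{FFNR}. Ueda \cite{U} has written down the images of the higher generators under this map. He also notes that for the homomorphism to the rectangular $W$-algebra \cite{KU}, which corresponds to $m>1$, the images are known only for generators of degree $0$ and $1$. A spin version of \cite{NS} in a different Fock space is given in \cite{KMS}.

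In this article we obtain one explicit formula valid for all $d$ and all $m$. Theorem~\ref{T1} gives the commuting Hamiltonians and their complete spectrum. Theorem~\ref{T2} gives the Yangian symmetry of $\bH$. It also shows that, up to a conjugation, taking the quasideterminant is multiplicative. The cases $d=1$ and $m=1$ should be regarded as versions of the results just quoted; to our knowledge the general case is new. Our proofs do not use affine Yangians, and we make no formal comparison with the homomorphism of \cite{KU}. Theorem~\ref{T3} appears to be new even for Jack functions. It expresses $A(u)/A(u+\alpha-1)$ through a Lax matrix of order $\alpha-1$.

Section~\ref{s2} recalls the classical equation, and Section~\ref{s3} fixes the notation. The two main theorems are stated in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} derive a quantum Lax equation and its consequences. The proofs are finished in Sections~\ref{s7} and~\ref{s8}. Section~\ref{s9} treats Jack functions.

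\section{Classical periodic spin Benjamin--Ono equation}\label{s2}

Let $z=\mathrm e^{\mathrm is}$ and $D=z\,\partial/\partial z$. In the sign convention of \cite{Ge}, the equation for a $d\times d$ matrix field $U=\sum_nU(n)z^n$ is
\[
\partial_tU=\partial_s(|D|U-U^2)-\mathrm i\,[U,|D|U].
\]
In Fourier modes it reads
\begin{equation}\label{cl}
-\mathrm i\,\partial_tU(n)=n|n|U(n)-2\sum_{k\ge1}k\big(U(n-k)U(k)-U(-k)U(n+k)\big).
\end{equation}
G\'erard \cite{Ge} showed that the compression of $D-U$ to the Hardy space is a Lax operator for this equation. He also showed that the upper left $d\times d$ blocks of its powers are conserved.

To quantize, put $U(n)=-J(n)/\kappa$. The commutators of the entries of $U$ are then of order $1/\kappa$, so the classical limit is $\kappa\to\infty$. By formula \eqref{eom} below, the derivation $\partial_t=-\mathrm i[H,\,\cdot\,]/(\alpha\kappa)$ satisfies \eqref{cl} exactly, with the factors in the order written there.

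\section{Verma modules and partitions}\label{s3}

We write $\chi(\cdot)$ for the indicator of a condition, and $\equiv$ for congruence modulo $d$. Matrix indices $a,b$ run over $0,\dots,d-1$. Let $\F$ be the field of rational functions over $\mathbb Q$ in the independent variables $\kappa$ and $\mu^{[r]}_a$, where $1\le r\le m$. Extend the second family to all integer subscripts by $\mu^{[r]}_{x+d}=\mu^{[r]}_x+\kappa$.

Let $M^{[r]}$ be the Verma module for the currents $J^{[r]}$. Its generating vector is killed by $J^{[r]}_{ab}(n)$ if $n>0$, or if $n=0$ and $a>b$. The operator $J^{[r]}_{aa}(0)$ multiplies that vector by $\mu^{[r]}_a$. Put
\[
M=M^{[1]}\otimes\dots\otimes M^{[m]}=M_0\oplus M_1\oplus\cdots,
\]
where the \emph{degree} of $J^{[r]}_{ab}(n)$ is $b-a-dn$. Each copy has $d$ creation operators in every positive degree. Hence $\dim M_n$ is the number of $md$-tuples of partitions of total size $n$.

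We write such a tuple $\lambda$ as a family of partitions $\lambda^{r,y}=\lambda^{r,y+d}$ with $y\in\Z$. Say that the cell in row $i$ and column $j$ of $\lambda^{r,y}$ has \emph{position} $y-i+1$ and \emph{content} $\mu^{[r]}_y+i-j$. For $x\in\Z$ put
\begin{equation}\label{eta}
\eta^\lambda_x(u)=\prod_{r=1}^m\Bigg(\big(u-\mu^{[r]}_x+\lambda^{r,x}_1\big)\prod_{i\ge1}
\frac{u-\mu^{[r]}_{x+i}-i+\lambda^{r,x+i}_{i+1}}{u-\mu^{[r]}_{x+i}-i+\lambda^{r,x+i}_{i}}\Bigg).
\end{equation}

A partition has at most one addable or removable cell on each diagonal. So the addable and removable cells of all the $\lambda^{r,y}$ have pairwise distinct contents. It follows that \emph{all zeros and poles of $\eta^\lambda_x$ are simple. The zeros are the contents of the addable cells in position $x$, and the poles are the contents of the removable cells in position $x+1$.} A cell is determined by its position and content, so the functions $\eta_x^\lambda$ determine $\lambda$.

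Add to $\lambda$ a cell in position $0$ with content $s$, together with its periodic translates. Put $s_x=s+\kappa x/d$. By \eqref{eta} this multiplies $\eta^\lambda_x(u)$ by
\[
\Phi_x(u,s)=\Big(\frac{u-s_x+1}{u-s_x}\Big)^{\chi(x\equiv0)}\Big(\frac{u-s_{x+1}-1}{u-s_{x+1}}\Big)^{\chi(x\equiv-1)}.
\]
Set $\rho=1$ if $d>1$, and $\rho=\alpha/\kappa$ if $d=1$. In both cases
\begin{equation}\label{Phi}
\Phi_x(u,s)=1+\rho\,\frac{\chi(x\equiv0)}{u-s_x}-\rho\,\frac{\chi(x\equiv-1)}{u-s_{x+1}}.
\end{equation}

\section{Lax matrix and Miura matrix}\label{s4}

Number the standard basis of $\F^d[z,z^{-1}]$ by $\epsilon_{a+di}=\epsilon_az^i$, and let $\epsilon_x$ have degree $x$. Let $V_x$ be the span of all $\epsilon_y$ with $y\ge x$. For a $\Z\times\Z$ matrix $X$ we denote its entries by $X_{xy}$, its $d\times d$ blocks by $X^{ij}$, and its compression to $V_x$ by $X_{\ge x}$. The \emph{Lax matrix} of one copy of the currents is
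\[
L=\kappa D+\sum_{n\in\Z}J(n)z^n,\qquad L^{ij}=\kappa i\delta_{ij}+J(i-j).
\]
The entry $L_{xy}$ has degree $y-x$. The relations \eqref{km} say that $L_{x+d,y+d}=L_{xy}+\kappa\delta_{xy}$ and
\begin{multline*}
[L_{xy},L_{x'y'}]=\chi(x'\equiv y)L_{x+x'-y,\,y'}-\chi(y'\equiv x)L_{x',\,y+y'-x}\\
+\chi(x\equiv y)\,\chi(x+x'=y+y')\,(x-y)/d .
\end{multline*}
These relations are invariant under the \emph{shift} $L_{xy}\mapsto L_{x+1,y+1}$. The shift turns a Verma module with weights $\mu_x$ into one with weights $\mu_{x+1}$.

The \emph{Miura matrix} is the product
\begin{equation}\label{miura}
\cL(u)=(u-L^{[1]})\cdots(u-L^{[m]}).
\end{equation}
It is the matrix of the Miura operator of the rectangular $W$-algebra \cite{AM}. Its entries are well defined on $M$. Indeed, $L^{[r]}_{xy}$ kills a given vector once $x-y$ is large. So in each entry of the product the $m$ differences of consecutive indices are bounded above, while their sum is fixed.

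The truncation $\cL_{\ge x}(u)$ preserves the finite-dimensional homogeneous components of $M\otimes V_x$. It equals $u^m(1+O(u^{-1}))$, so it is invertible as a Laurent series in $u^{-1}$. We multiply in \eqref{miura} first and truncate afterwards; the two operations do not commute. Define the quasideterminants
\begin{align}
h_x(u)&=\cL_{xx}(u)-\sum_{y,y'>x}\cL_{xy}(u)\big(\cL_{\ge x+1}(u)^{-1}\big)_{yy'}\cL_{y'x}(u),\label{h}\\
T(u)&=\cL^{00}(u)-\sum_{i,j\ge1}\cL^{0i}(u)\big(\cL_{\ge d}(u)^{-1}\big)^{ij}\cL^{j0}(u).\label{T}
\end{align}
Equivalently, $h_x(u)^{-1}$ is the corner entry of $\cL_{\ge x}(u)^{-1}$, and $T(u)^{-1}$ is the corner block of $\cL_{\ge0}(u)^{-1}$. Note that $h_{x+d}(u)=h_x(u-\kappa)$.

\begin{theorem}\label{T1}
The coefficients of the series $h_x(u)$ commute with each other and with $\bH$. Every $M_n$ has a basis of vectors $\Psi_\lambda$, labelled by the $md$-tuples $\lambda$ of partitions of total size $n$, such that
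\[
h_x(u)\,\Psi_\lambda=\eta^\lambda_x(u)\,\Psi_\lambda\qquad\text{for all }x\in\Z .
\]
In particular, the joint spectrum is simple.
\end{theorem}

For $d=m=1$ and $\mu_0=0$ the series $h_0(u)$ is the left hand side of \eqref{NS}. Then \eqref{eta} is the eigenvalue of $uA(u)/A(u+1)$ on the Jack function of the partition conjugate to $\lambda$.

Let $P$ be the flip on $\F^d\otimes\F^d$, and let the subscripts $1,2$ indicate the two factors. Denote by $T^{[r]}(u)$ the matrix \eqref{T} built from $u-L^{[r]}$ alone. Thus, for one copy of the currents, it is $u-J(0)-I^{(1)}u^{-1}-I^{(2)}u^{-2}-\cdots$.

\begin{theorem}\label{T2}
The entries of $T(u)$ commute with $\bH$. There is an invertible operator $\mathcal U$ on $M$, independent of $u$, such that
\begin{equation}\label{fact}
T(u)=\mathcal U\;T^{[1]}(u)\cdots T^{[m]}(u)\;\mathcal U^{-1}.
\end{equation}
The matrix $T(u)$ satisfies the Yangian relation
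\begin{equation}\label{rtt}
(u-v+P)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(u-v+P).
\end{equation}
\end{theorem}

In a Poincar\'e--Birkhoff--Witt basis, the coefficients of \eqref{h} and \eqref{T} are polynomial in $\kappa$ and the $\mu^{[r]}_a$. Therefore the commutativity statements and \eqref{rtt} hold for \emph{all} complex values of the parameters, on any tensor product of highest weight modules. For Verma modules, \eqref{eta} then still gives the joint eigenvalues counted with algebraic multiplicity.

\section{Two auxiliary spaces}\label{s5}

In this section $m=1$. In matrix form \eqref{km} reads
\begin{equation}\label{mat}
[J_1(n),J_2(k)]=\big(J_1(n+k)-J_2(n+k)\big)P+n\delta_{n+k,0}(\kappa P+1).
\end{equation}
We consider operators on $M\otimes V_0\otimes V_0$. Their blocks have rows $(i,k)$ and columns $(j,l)$ with $i,j,k,l\ge0$. Let $L_1,L_2$ be the two copies of $L_{\ge0}$, and let $\sigma$ exchange the two factors $V_0$. Put $\delta=\chi(i+k=j+l)$. Define $\Omega$ and $\Omega'$ by the blocks $\delta\chi(i<l)P$ and $\delta\chi(i\ge l)P$ respectively, and set
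\[
Y=L_1-\Omega,\qquad Y'=L_2-\Omega'=\sigma Y\sigma-\sigma .
\]
These are analogues of Dunkl--Cherednik operators. Passing from such operators to a Yangian is a standard idea \cite{BGHP}. For an exchange relation in the Macdonald setting see \cite{Mi2}.

\begin{proposition}\label{P1}
The operators $Y$ and $Y'$ commute.
\end{proposition}

\begin{proof}
Put $n=i+k-j-l$. We have the following blocks:
\begin{align*}
L_1\Omega'&:\ \chi(k\le j)(J_1(n)+\kappa i\delta)P,&\Omega'L_1&:\ \chi(l\le i)(J_2(n)+\kappa j\delta)P,\\
\Omega L_2&:\ \chi(k>j)(J_1(n)+\kappa l\delta)P,&L_2\Omega&:\ \chi(l>i)(J_2(n)+\kappa k\delta)P,\\
\Omega\Omega'&:\ \delta\max(j-i,0),&\Omega'\Omega&:\ \delta\max(i-j,0).
\end{align*}
So $[L_1,\Omega']+[\Omega,L_2]-[\Omega,\Omega']$ has the block $(J_1(n)-J_2(n))P+(i-j)\delta(\kappa P+1)$. By \eqref{mat} this is the block of $[L_1,L_2]$.
\end{proof}

The blocks of $\Omega$ vanish if $k=0$ or $l=0$. Hence $Y$ preserves the decomposition $V_0=\F^d\oplus V_d$ of the second factor, and it equals $L_1$ on the first summand.

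\begin{proposition}\label{P2}
The relation \eqref{rtt} holds for $m=1$.
\end{proposition}

\begin{proof}
Put $G(u)=T(u)^{-1}$ and $X(u)=(u-Y)^{-1}$. By the preceding remark, the block $i=j=k=l=0$ of $X(u)\cdot\sigma X(v)\sigma$ equals that of $(u-L_1)^{-1}(v-L_2)^{-1}$. So the same block of $X(u)\sigma X(v)$ is $G_1(u)G_2(v)P$.

Proposition~\ref{P1} says that $[Y,\sigma Y\sigma]=[Y,\sigma]$. With $R=1+(u-v)\sigma$ this gives
\[
R\,(u-Y)\sigma(v-Y)=(v-Y)\sigma(u-Y)\,R .
\]
Therefore $X(u)\sigma X(v)R=RX(v)\sigma X(u)$. Taking the same block we get
\[
G_1(u)G_2(v)(u-v+P)=(u-v+P)G_2(v)G_1(u),
\]
which is equivalent to \eqref{rtt}.
\end{proof}

Introduce the doubly infinite matrices
\[
N^\pm=\sum_{n\ge1}nJ(\pm n)z^{\pm n},\qquad C=\alpha(2uD-\kappa D^2).
\]
The matrix $N^-$ is strictly block upper triangular, and $N^+$ is strictly block lower triangular.

\begin{proposition}\label{P3}
We have
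\begin{equation}\label{lax1}
(H+C-2\alpha N^-)(u-L)=(u-L)(H+C-2\alpha N^+).
\end{equation}
Equivalently, for all $n\in\Z$,
\begin{equation}\label{eom}
[H,J(n)]=-\alpha\Big(\kappa n|n|J(n)+2\sum_{k\ge1}k\big(J(n-k)J(k)-J(-k)J(n+k)\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $[D,L]=N^+-N^-$, the terms of \eqref{lax1} containing $u$ cancel. Each block of what remains is \eqref{eom}, where $n$ is the difference of the block indices. So it is enough to check the blocks with positive indices.

Restrict $Y$ to $M\otimes V_0\otimes V_d$, and compress $Y'$ to this subspace. The resulting operators still commute. Write $\mathsf L$ for $L_{\ge d}$ acting in the second factor. For $k,l\ge1$ the blocks of $\Omega'$ with $i=0$ or $j=0$ vanish. Hence the block $i=j=0$ of any power of $Y$ commutes with $\mathsf L$.

Let $S$ be multiplication by $z$ on $V_d$, and let $S^*$ be its transpose. The blocks of $Y$ relative to the first factor are
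\[
Y^{ij}=L_1^{ij}-PS^jS^{*i}.
\]
The three operators
\[
Q=Y^{00}=J_1(0)-P,\qquad Q'=\sum_{i\ge1}Y^{0i}Y^{i0},\qquad Q''=\sum_{i,j\ge1}Y^{0i}Y^{ij}Y^{j0}
\]
are polynomials in the corner blocks of $Y,Y^2,Y^3$. So they commute with $\mathsf L$. The partial trace $\tr_1$ over the first factor $\F^d$ preserves this property.

To compute partial traces we use $\tr_1(X_1P)=\tr_1(PX_1)=X$ and $\tr_1(PX_1P)=dX$. We also use the following consequence of \eqref{km}:
\[
\tr_1\big(J_1(-i)PJ_1(j)\big)=J(j)J(-i)-dJ(j-i)+\tr J(j-i)-j\delta_{ij}(\kappa d+1).
\]
Fix $k,l\ge1$, and put $n=k-l$ and $q=\min(k,l)$. Expand $Q''$ into eight products, labelled by the summand ($L$ or $\Omega$) chosen in each factor. Their contributions to the $(k,l)$ block of $\tr_1Q''$, with signs included, are
\begin{align*}
LLL&:\ \delta_{kl}\tr I^{(2)},\\
\Omega LL&:\ -\chi(n>0)\Big(\kappa nJ(n)+\sum_{j\ge1}J(n-j)J(j)\Big),\\
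LL\Omega&:\ -\chi(n<0)\Big({-\kappa nJ(n)}+\sum_{i\ge1}J(-i)J(n+i)\Big),\\
L\Omega L&:\ -\sum_{1\le t<q}J(k-t)J(t-l)+(q-1)\big(dJ(n)-\tr J(n)\big)+\delta_{kl}(\kappa d+1)\tbinom k2,\\
\Omega\Omega L+L\Omega\Omega&:\ \chi(n\ne0)(q-1)\tr J(n),\\
\Omega L\Omega&:\ d(q-1)J(n)+\delta_{kl}\,\kappa d\tbinom k2,\\
\Omega\Omega\Omega&:\ -\delta_{kl}\tbinom{k-1}2 .
\end{align*}
Define block matrices $B$ and $Z$ on $V_d$ by
\begin{align*}
B^{kl}&=\alpha\big(\kappa k^2\delta_{kl}+2qJ(n)\big),\\
Z^{kl}&=\chi(n>0)J(n)J(0)+\chi(n<0)J(0)J(n)-dJ(n)\\
&\quad+\delta_{kl}\big(I^{(1)}+J(0)^2+(k-1)(1-\tr J(0))\big).
\end{align*}
Compare the list with
\[
(\mathsf L^2)^{kl}=\kappa^2k^2\delta_{kl}+\kappa(k+l)J(n)+\sum_{t\ge1}J(k-t)J(t-l).
\]
We obtain
\[
\tr_1Q''=\tr I^{(2)}+B-\mathsf L^2-d\,\mathsf L+Z .
\]
The $(k,l)$ block of $Q'$ is $\delta_{kl}(I_1^{(1)}+k-1)-\chi(n<0)J_1(n)P-\chi(n>0)PJ_1(n)$. The same rules then give
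\begin{align*}
\tr_1(QQ')&=\tr\big(J(0)I^{(1)}\big)-Z+J(0)^2-dJ(0),\\
\tr_1Q^2&=\tr J(0)^2-2J(0)+d,\\
\tr_1Q^3&=\tr J(0)^3-3J(0)^2+2dJ(0)+\tr J(0)-1 .
\end{align*}
Thus $\tr_1\big(Q''+QQ'+\frac13Q^3-\frac d6Q^2\big)$ equals $H+B-\mathsf L^2-d\,\mathsf L$ up to a central term. It follows that $H+B$ commutes with $\mathsf L$.

On $V_d$ we have $B=\alpha(2\mathsf LD-\kappa D^2-2N^-)=\alpha(2D\mathsf L-\kappa D^2-2N^+)$. In the equality $(H+B)\mathsf L=\mathsf L(H+B)$ substitute the first expression on the left and the second on the right. The terms $2\alpha\mathsf LD\mathsf L$ cancel. Because $N^\pm$ are triangular, what remains is the part of \eqref{lax1} that is free of $u$, in the blocks with $k,l\ge1$.
\end{proof}

\section{Lax equation and Gauss factors}\label{s6}

Let $m$ be arbitrary again. Put $\bJ(n)=\sum_rJ^{[r]}(n)$ and
\[
\bB^\pm=\bH+C-2\alpha\sum_rN^{\pm[r]}.
\]
Intertwining properties of Miura operators of the following kind appear in \cite{GR,GRZ}.

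\begin{proposition}\label{P4}
For any constant $d\times d$ matrix $X$ and any $n\in\Z$,
\begin{gather}
\big[\tr(X\bJ(n))-(X+\kappa^{-1}\tr X)z^{-n},\ \cL(u)\big]=0,\label{inv}\\
\bB^-\cL(u)=\cL(u)\,\bB^+.\label{lax}
\end{gather}
\end{proposition}

\begin{proof}
For one copy of the currents, \eqref{km} gives $[\tr(XJ(n)),L]=[Xz^{-n},L]+n\tr(X)z^{-n}$. Since $[z^{-n},L]=\kappa nz^{-n}$, this is \eqref{inv} for $m=1$. The general case follows by the Leibniz rule.

In the case $m=1$ we may let the entries of $X$ be currents of another copy. For $X=\alpha X'-\tr X'$ we have $X+\kappa^{-1}\tr X=\alpha X'$. Hence for $r\ne t$ both $W^{[rt]}-\alpha N^{-[r]}$ and $W^{[tr]}-\alpha N^{+[r]}$ commute with $L^{[t]}$. Put
\[
\bB_t=\bH+C-2\alpha\sum_{r\le t}N^{+[r]}-2\alpha\sum_{r>t}N^{-[r]}.
\]
Together with \eqref{lax1} we get $\bB_{t-1}(u-L^{[t]})=(u-L^{[t]})\bB_t$ for $t=1,\dots,m$. Since $\bB_0=\bB^-$ and $\bB_m=\bB^+$, these equalities combine into \eqref{lax}.

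The sums that arise when $\bB_t$ is inserted after the $t$th factor of \eqref{miura} are finite on each vector, for the reason given after \eqref{miura}. Indeed, $N^{+[r]}$ stands to the right of $L^{[r]}$, and $N^{-[r]}$ stands to its left. Also $\bH$ does not raise the degree in $M^{[1]}\otimes\dots\otimes M^{[t]}$.
\end{proof}

Apply Gaussian elimination, starting from the last index, on each homogeneous component of $M\otimes V_x$. The results are compatible for different $x$. They give a factorization
\[
\cL(u)=E(u)\,h(u)\,F(u),\qquad h(u)=\operatorname{diag}\big(h_x(u)\big),
\]
with $E$ upper and $F$ lower unitriangular. Moreover $T(u)=E^{00}h^{00}F^{00}$.

The lower triangular matrices considered here preserve finite sums of vectors $\Psi\otimes\epsilon_y$. The upper triangular ones act on infinite sums in which $y$ is bounded above. So all products of the form (upper)$\,\cL\,$(lower) are defined and associative. This remains true if finitely many extra diagonals are allowed.

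Put $e_x(u)=-E_{x-1,x}(u)$ and $f(u)=-F_{0,-1}(u)$. Then $e_{x+d}(u)=e_x(u-\kappa)$. Also put $e=\bJ_{d-1,0}(-1)$ and $f=\bJ_{0,d-1}(1)$.

\begin{proposition}\label{P5}
The operator $\bH$ commutes with all $h_x(u)$ and with the entries of $T(u)$. Further,
\begin{gather}
(u+\kappa/2)\,e_0(u)-[\bH,e_0(u)]/2\alpha=e,\label{r1}\\
(u+\kappa/2)\,f(u)+[\bH,f(u)]/2\alpha=f,\label{r2}\\
[h_x(u),e]=\rho\big(\chi(x\equiv0)\,e_x(u)-\chi(x\equiv-1)\,e_{x+1}(u)\big)h_x(u),\label{r3}\\
[f(u),e]=\rho\big(h_0(u)^{-1}h_{-1}(u)-1\big).\label{r4}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{lax} we have $(E^{-1}\bB^-E)h=h(F\bB^+F^{-1})$. The left side is upper triangular and the right side is lower triangular, so both are diagonal. Hence
\[
[\bH,h_x(u)]=0,\qquad \bB^-E=E(\bH+C),\qquad F\bB^+=(\bH+C)F .
\]
The $00$ blocks of the last two equalities show that $\bH$ commutes with $E^{00}$ and $F^{00}$, and hence with $T(u)$. Their entries $(-1,0)$ and $(0,-1)$ respectively are \eqref{r1} and \eqref{r2}.

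Define the matrix $\xi$ by $\xi\epsilon_y=\chi(y\equiv-1)\epsilon_{y+1}$. By \eqref{inv} the operator $e-\rho\xi$ commutes with $\cL(u)$. Therefore
\[
\big(E^{-1}(e-\rho\xi)E\big)h=h\big(F(e-\rho\xi)F^{-1}\big).
\]
We have $(E^{-1}\xi E)_{xx}=\chi(x\equiv0)E_{x-1,x}-\chi(x\equiv-1)E_{x,x+1}$. So the $(x,x)$ entry of the displayed equality is \eqref{r3}. Its $(0,-1)$ entry reads $-\rho h_{-1}=h_0([F_{0,-1},e]-\rho)$, which is \eqref{r4}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s7}

We construct the vectors $\Psi_\lambda$ by induction on $n$. On $M_0$ we have $h_x(u)=\cL_{xx}(u)=\prod_r(u-\mu_x^{[r]})$, as required. Suppose that the bases have been found in all degrees below $n$, and let $\Psi^*_\lambda$ be the dual bases. In these degrees the joint spectrum is simple. So Proposition~\ref{P5} implies that $\bH\Psi_\lambda=2\alpha\theta_\lambda\Psi_\lambda$ for some $\theta_\lambda\in\F$.

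Put $K_\lambda=\bH/2\alpha-\theta_\lambda-\kappa/2$. By \eqref{r1} and \eqref{r2},
\begin{equation}\label{res}
e_0(u)\Psi_\lambda=(u-K_\lambda)^{-1}e\,\Psi_\lambda,\qquad
\Psi_\lambda^*f(u)=\Psi_\lambda^*f\,(u-K_\lambda)^{-1}.
\end{equation}
Using \eqref{r3}, \eqref{Phi} and the periodicity of $e_x(u)$, we obtain
\begin{equation}\label{ladder}
h_x(u)\,e\,\Psi_\lambda=\eta_x^\lambda(u)\,\Phi_x(u,K_\lambda)\,e\,\Psi_\lambda .
\end{equation}
Since $h_x(u)$ commutes with $K_\lambda$, it acts as $\eta_x^\lambda(u)\Phi_x(u,K_\lambda)$ on the whole subspace $\F[K_\lambda]\,e\,\Psi_\lambda$.

Now take any tuple $\nu$ of size $n$. It is obtained from some $\lambda$ of size $n-1$ by adding a cell and its translates. The shift of Section~\ref{s4} takes $h_x$ to $h_{x+1}$ and is compatible with \eqref{eta}. So we may assume that the cell has position $0$; the operator $\bH$ is then built from the shifted currents. Let $s$ be the content of this cell.

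We claim that $s$ is an eigenvalue of $K_\lambda$ on $\F[K_\lambda]\,e\,\Psi_\lambda$. By \eqref{r4} and \eqref{res},
\begin{equation}\label{pole}
\Psi^*_\lambda f\,(u-K_\lambda)^{-1}e\,\Psi_\lambda
=\rho\Big(\frac{\eta^\lambda_{-1}(u)}{\eta^\lambda_0(u)}-1\Big)
+\sum_{|\tau|=n-2}\frac{(\Psi^*_\lambda e\,\Psi_\tau)(\Psi^*_\tau f\,\Psi_\lambda)}{u-s_\tau},
\end{equation}
where $s_\tau=\theta_\lambda-\theta_\tau-\kappa/2$. By Section~\ref{s3} the function $\eta_0^\lambda$ vanishes at $s$, while $\eta^\lambda_{-1}$ has neither a zero nor a pole there. So the first term on the right has a pole at $u=s$.

The sum has no pole there. Indeed, suppose that $s_\tau=s$ and $\Psi^*_\lambda e\,\Psi_\tau\ne0$. Write \eqref{ladder} for $\tau$ and $x=0$, and apply $\Psi^*_\lambda$. We get $\eta_0^\lambda(u)=\eta_0^\tau(u)\Phi_0(u,s)$. Here $\eta^\lambda_0$ has a zero at $s$ and $\Phi_0$ has a pole at $s$. So $\eta_0^\tau$ would have a double zero, which is impossible.

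Hence the left side of \eqref{pole} has a pole at $s$, and the claim follows. Let $\Psi_\nu$ be a corresponding eigenvector. Then $h_x(u)$ multiplies it by $\eta_x^\lambda(u)\Phi_x(u,s)=\eta_x^\nu(u)$.

The vectors $\Psi_\nu$ have distinct joint eigenvalues, so they are linearly independent. Their number is $\dim M_n$, so they form a basis. This completes the induction. The series $h_x(u)$ are diagonal in one basis and therefore commute. They commute with $\bH$ by Proposition~\ref{P5}.\qed

\section{Proof of Theorem~\ref{T2}}\label{s8}

The first assertion is part of Proposition~\ref{P5}. For \eqref{fact} we use a triangular conjugation, in the spirit of \cite{MO,GTW}.

Let $n_r$ be the \emph{energy} grading of $M^{[r]}$, in which $J^{[r]}(n)$ has weight $-n$. Call an operator \emph{diagonal} if it preserves every $n_r$. Call it \emph{lowering} if each of its homogeneous parts raises none of the sums $n_1+\dots+n_t$ and lowers at least one of them. The operator $\bH^0=\sum_rH^{[r]}$ is diagonal, and $\bH-\bH^0$ is lowering.

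\begin{proposition}\label{P6}
The entries of $T(u)-T^{[1]}(u)\cdots T^{[m]}(u)$ are lowering operators.
\end{proposition}

\begin{proof}
The total energy is preserved. Fix $t<m$ and write $\cL=\cL'\cL''$, where $\cL'$ comprises the first $t$ factors. Let $T'$ and $T''$ be the corresponding quasideterminants. The block $\cL'^{\,ij}$ changes $n_1+\dots+n_t$ by $j-i$, while $\cL''$ preserves this sum. We have
\[
\cL_{\ge0}=\cL'_{\ge0}\cL''_{\ge0}+\Delta'\Delta'',
\]
where $\Delta'$ is the part of $\cL'$ with rows $\ge0$ and columns $<0$, and $\Delta''$ is the part of $\cL''$ with rows $<0$ and columns $\ge0$.

Expand $\cL_{\ge0}^{-1}$ in powers of $\Delta'\Delta''$, which has lower order in $u$. In the corner block of any term, the primed matrices occur in two ways. First, there is one factor $(\cL'^{\,-1}_{\ge0})^{i0}$ with $i\ge0$. Second, there are factors $(\cL'^{\,-1}_{\ge0}\Delta')^{ij}$ with $i\ge0>j$. Each of these factors strictly lowers $n_1+\dots+n_t$, except for the first one when $i=0$.

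Hence $T^{-1}=T''^{\,-1}T'^{\,-1}$ modulo terms that lower $n_1+\dots+n_t$, and so $T=T'T''$ modulo such terms. This holds for every $t$. The proposition follows by induction on $m$.
\end{proof}

Next we separate the spectra. For one copy, replace $J(0)$ by $J(0)+c$; this adds $c$ to all the weights $\mu_a$. Let $H_c$ be the new Hamiltonian. Compare \eqref{lax1} for $H_c$ with \eqref{lax1} for $H$ at $u-c$. We see that $H_c-H+2\alpha cD$ commutes with $L$. Therefore $H_c-H$ is $2\alpha c$ times the energy, plus a scalar.

Take two subspaces of $M$, each of fixed degree, with different energy vectors $(n_r)\ne(n'_r)$. Add $c_r$ to the weights of the $r$th copy for every $r$. The differences between the eigenvalues of $\bH^0$ on the two subspaces then change by $2\alpha\sum_rc_r(n_r-n_r')$. So the resultant of the two characteristic polynomials is a nonzero element of $\F$. Consequently the commutator with $\bH^0$ is invertible on lowering operators.

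We can now solve the equation $\bH\,\mathcal U=\mathcal U\,\bH^0$ recursively on each $M_n$, with $\mathcal U-1$ lowering. The entries of $\mathcal U^{-1}T(u)\,\mathcal U$ commute with $\bH^0$, so their lowering parts vanish. By Proposition~\ref{P6} their diagonal parts are the entries of $T^{[1]}(u)\cdots T^{[m]}(u)$. This proves \eqref{fact}.

Each $T^{[r]}(u)$ satisfies \eqref{rtt} by Proposition~\ref{P2}, and the entries of different factors commute. So their product satisfies \eqref{rtt}, and so does $T(u)$.\qed

\section{Jack symmetric functions}\label{s9}

Let $d=1$ and $\F=\mathbb Q(\alpha)$. Let $M$ be the ring of symmetric functions, with $J(-n)=p_n$, $J(n)=p_n^*$ and $J(0)=0$. Denote the Jack functions by $P_\lambda$. For the cell $\square$ in row $i$ and column $j$ put $c(\square)=\alpha(j-1)-(i-1)$. By \cite{NS},
\begin{equation}\label{jack}
A(u)P_\lambda=\prod_{\square\in\lambda}\frac{u-c(\square)-\alpha}{u-c(\square)}\,P_\lambda,\qquad
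HP_\lambda=\alpha\sum_{\square\in\lambda}\big(2c(\square)+\alpha-1\big)P_\lambda .
\end{equation}
Consider the vertex operator
\[
\cV(z,w)=\exp\Big(\sum_{n\ge1}\frac{z^{-n}-w^{-n}}n\,p_n\Big)\exp\Big(\sum_{n\ge1}\frac{w^n-z^n}n\,p_n^*\Big).
\]
Its matrix elements are Laurent polynomials in $z$ and $w$. For a function $g$ of $D$ put $\langle z^iw^j\,|\,g\rangle=z^ig\,z^j$, and extend this by linearity. Define
\[
\widetilde\cL(u)=\langle\cV\,|\,\gamma\rangle,\qquad\gamma=\frac{\Gamma(u-D+\alpha-1)}{\Gamma(u-D)} .
\]
This is a matrix form of the Miura operator of fractional order from \cite{PR}. For $\alpha=2$ it equals $u-L$.

After division by $\Gamma(u+\alpha-1)/\Gamma(u)$, the matrix $\widetilde\cL(u)$ is rational in $u$. Since $\cV(z,z)=1$, the quotient is $1+O(u^{-1})$. So its Gauss factors are defined. Let $\widetilde h(u)$ be the quasideterminant \eqref{h} of $\widetilde\cL(u)$ for $x=0$.

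\begin{theorem}\label{T3}
We have
\[
\widetilde h(u)=\frac{\Gamma(u+\alpha-1)}{\Gamma(u)}\cdot\frac{A(u)}{A(u+\alpha-1)} .
\]
\end{theorem}

\begin{proof}
We first establish analogues of \eqref{inv} and \eqref{lax}. For all $n$ we have $[J(n),\cV]=\alpha(z^{-n}-w^{-n})\cV$. Hence $J(n)-\alpha z^{-n}$ commutes with $\widetilde\cL(u)$. Put $v=u-D+\alpha/2-1$. We claim that
\begin{equation}\label{lax3}
\big(H-\alpha v^2-2\alpha(\alpha-1)N^-\big)\widetilde\cL=\widetilde\cL\,\big(H-\alpha v^2-2\alpha(\alpha-1)N^+\big).
\end{equation}

The computation is of the type used in \cite{AMOS}. Put $\varphi(z)=\sum_nJ(n)z^n$. Let $\varphi_\pm$ be its parts with $\pm n>0$, and let a prime denote $z\,\partial/\partial z$. All products below are normally ordered.

In $[H,\cV]$, the cubic part of $H$ gives single and double contractions. To sum the latter we use
\[
\sum_{0<k<n}(z^k-w^k)(z^{n-k}-w^{n-k})=n(z^n+w^n)-\frac{z+w}{z-w}(z^n-w^n)
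\]
and the same identity with $z,w$ inverted. Put $\Delta=(\varphi(z)-\varphi(w))\cV/(z-w)$. The result is
\begin{align*}
[H,\cV]&=\alpha\big(\varphi(z)^2-\varphi(w)^2\big)\cV-\alpha^2\big(\varphi'(z)+\varphi'(w)\big)\cV+\alpha^2(z+w)\Delta\\
&\quad+\alpha(\alpha-1)\big(\varphi'_+(z)-\varphi_-'(z)-\varphi_+'(w)+\varphi_-'(w)\big)\cV .
\end{align*}
Next, $z\partial_z\cV=-\varphi(z)\cV$ and $w\partial_w\cV=\varphi(w)\cV$. Therefore
\[
[v^2,\widetilde\cL]=\big\langle\big(\varphi(z)^2-\varphi(w)^2-\varphi'(z)-\varphi'(w)\big)\cV\,\big|\,\gamma\big\rangle+2\big\langle(z-w)\Delta\,\big|\,v\gamma\big\rangle .
\]
Finally, $\widetilde\cL N^+-N^-\widetilde\cL=\langle(\varphi_-'(z)+\varphi_+'(w))\cV\,|\,\gamma\rangle$.

In the difference of the two sides of \eqref{lax3} all squares and all derivatives now cancel. What is left is
\[
\alpha\big\langle z\Delta\,\big|\,(\alpha-2v)\gamma\big\rangle+\alpha\big\langle w\Delta\,\big|\,(\alpha+2v)\gamma\big\rangle .
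\]
For any $g$ we have $\langle w\Delta\,|\,g(v)\rangle=\langle z\Delta\,|\,g(v-1)\rangle$. Moreover $\gamma(v)=\Gamma(v+\alpha/2)/\Gamma(v+1-\alpha/2)$ satisfies
\[
(\alpha-2v)\gamma(v)+(\alpha+2v-2)\gamma(v-1)=0 .
\]
This proves \eqref{lax3}.

The proof of Proposition~\ref{P5} now applies to $\widetilde\cL(u)$. Note that $\widetilde\cL_{x+1,y+1}(u)=\widetilde\cL_{xy}(u-1)$. Let $-\widetilde e(u)$ be the $(-1,0)$ entry of the upper Gauss factor. We get $[H,\widetilde h(u)]=0$ and
\begin{gather*}
\big(u+(\alpha-1)/2\big)\widetilde e(u)-[H,\widetilde e(u)]/2\alpha=(\alpha-1)p_1,\\
[\widetilde h(u),p_1]=\alpha\big(\widetilde e(u)-\widetilde e(u-1)\big)\widetilde h(u).
\end{gather*}

By the Pieri rule \cite[Chapter VI]{M}, the product $p_1P_\lambda$ is a combination of all the $P_{\lambda+\square}$ with nonzero coefficients. By \eqref{jack} these functions have distinct eigenvalues under $H$. Suppose that $P_\lambda$ is an eigenvector of $\widetilde h(u)$. As in \eqref{ladder}, each $P_{\lambda+\square}$ is then an eigenvector too. With $c=c(\square)$, its eigenvalue is that of $P_\lambda$ multiplied by
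\[
1+\alpha(\alpha-1)\Big(\frac1{u-c}-\frac1{u-c-1}\Big)=\frac{(u-c-\alpha)(u-c+\alpha-1)}{(u-c)(u-c-1)} .
\]
By \eqref{jack} this is the factor that the cell $\square$ contributes to $A(u)/A(u+\alpha-1)$. Since $\widetilde h(u)\cdot1=\Gamma(u+\alpha-1)/\Gamma(u)$, the theorem follows by induction on $|\lambda|$.
\end{proof}

\end{document}
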